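# Exact Current Statistics for Open Chaotic Billiards with Arbitrary Leads and Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability current in a two-dimensional open chaotic billiard with time-reversal symmetry is studied within random matrix theory. The Gaussian-field law for the current contains a width that varies from one scattering state to the next. We find the exact joint distribution of this width, the phase rigidity and the outgoing amplitudes, for any number of channels, any channel transparencies and any uniform absorption. The phase rigidity distribution reduces to a single integral, and the current distribution at fixed net current to a double integral. The shape of the current distribution depends on the leads. For example, a lossless billiard with $M$ channels has a cumulative tail $j^{-M-2}$ at fixed incident flux. Earlier results for ideal lossless leads are recovered as special cases.

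PACS 05.45.Mt, 05.60.Gg, 73.23.Ad

## I. Introduction

The eigenfunctions of a closed chaotic billiard with time-reversal symmetry (TRS) behave locally as real Gaussian random waves [1]. Once the billiard is opened and fed through a lead, the wave function becomes complex. Up to a global phase it can be written as $\psi=p+iq$, with $p$ and $q$ real and orthogonal [2,3]. Saichev, Ishio, Sadreev and Berggren [3] treated $p$ and $q$ as independent Gaussian fields. For the current $\mathbf j=\mathrm{Im}\,\psi^*\nabla\psi$ at wave number $k$ (with $\hbar=m=1$) they obtained

$$P(j_x)=\frac{e^{-|j_x|/\tau}}{2\tau},\qquad P(j)=\frac{j}{\tau^2}K_0(j/\tau),\qquad \tau^2=\frac{k^2}{2}\,\overline{p^2}\;\overline{q^2},\tag{1}$$

where the bar is a spatial average. They described the crossover from real to complex waves by $\epsilon=(\overline{q^2}/\overline{p^2})^{1/2}\le1$, or equivalently by $\mu=(\epsilon^{-1}+\epsilon)/2$ and $\nu=\sqrt{\mu^2-1}$.

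In Eq. (1) the width $\tau$ must be read off from the wave function itself. It fluctuates strongly with energy and with the shape of the billiard. To predict the statistics of data collected over an energy window or an ensemble, one needs the distribution of $\tau$.

The closest earlier result is due to Brouwer [4] and was tested with microwaves in Ref. [5]. For ideal leads without absorption he expressed the phase rigidity $|\rho|^2=1-\mu^{-2}$ through the time-delay matrix [6]. He found its distribution in closed form for $M=2$ and $M\gg1$ channels, and numerically in between. For non-ideal lossless leads the joint law of the scattering and time-delay matrices is known [7], but to our knowledge no current statistics has been extracted from it. For lossy cavities the phase rigidity distribution of the response has been determined from numerical data [8]. At fixed incident flux, Fyodorov and Safonova [9] found the exact distribution of the intensity when TRS is broken. Ref. [10] reviews the field.

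Here we solve the problem with TRS for arbitrary channel number, transparencies and uniform absorption. The main results are the joint law (13), the phase rigidity distribution (22) and the current distribution (23). The starting point is a Kac–Rice formula. Such formulas were used for eigenvectors by Sommers and Iida [11] and developed for non-Hermitian matrices in Refs. [12]. We apply one to the scattering state.

## II. Theory

We use the standard random matrix model of chaotic scattering [13,10], at the band center. The closed billiard is represented by an $N\times N$ matrix $H$ from the Gaussian orthogonal ensemble (GOE), with $\langle H_{nn'}^2\rangle=(1+\delta_{nn'})/N$. The Heisenberg time is $t_H=2N$. Unit flux incident in channel 1 excites the state $\psi\in\mathbb C^N$ given by

$$L\psi=\sqrt{2\gamma_1}\,e_1,\qquad L=-H+i\,\mathrm{diag}(\gamma_1,\dots,\gamma_M,0,\dots,0)+i\eta ,\tag{2}$$

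where $e_c$ are the coordinate vectors. The incoming amplitudes are $a_c=\delta_{c1}$, and the outgoing ones are $b_c=S_{c1}=a_c-i\sqrt{2\gamma_c}\,\psi_c$. The channel transparencies $\mathcal T_c$ and the absorption enter through

$$g_c=\frac{\gamma_c^{-1}+\gamma_c}{2}=\frac{2}{\mathcal T_c}-1,\qquad h_c=\frac{\gamma_c^{-1}-\gamma_c}{2},\qquad \kappa=2\eta t_H .$$

Note that $h_c^2=g_c^2-1$. We let $N\to\infty$ with these parameters fixed. We assume $M\ge2$ or $\kappa>0$, since otherwise no current flows. The net injected current is $T=1-|b_1|^2$. Let

$$t=\frac{\psi^\dagger\psi}{t_H},\qquad \zeta=\frac{\psi^T\psi}{t_H},\qquad \omega=\sqrt{t^2-|\zeta|^2}.\tag{3}$$

Then $\rho=\zeta/t$, $\mu=t/\omega$ and $\nu=|\zeta|/\omega$.

The wave function in space is proportional to $\sum_n\psi_n\phi_n(\mathbf r)$, where the $\phi_n$ are real orthonormal modes with wave numbers close to $k$. We set the area to unity, so that the Heisenberg time of the billiard is 1 and $\overline{|\psi|^2}=t$. Away from walls and leads we take the modes to obey the local Weyl law, with a negligible contribution from the first $M$ of them. The vectors $(\phi_n)$, $(\partial_x\phi_n)$, $(\partial_y\phi_n)$ are then asymptotically orthogonal, with squared lengths $N$, $Nk^2/2$, $Nk^2/2$.

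The ensemble is invariant under real rotations of the last $N-M$ coordinates. At given $b,t,\zeta$, the projections of $\psi$ on these three vectors therefore become independent and Gaussian. Hence Eq. (1) holds conditionally, with $\tau=k\omega/\sqrt8$. Rescaling $\psi$ to any of the three usual normalizations gives $\tau=k/(\sqrt8\,\mathcal N)$ and

$$\mathrm{Prob}(|j_x|>y)=\langle e^{-s\mathcal N}\rangle,\qquad s=\frac{\sqrt8\,y}{k},\qquad
\mathcal N=\begin{cases}\mu&\text{unit norm, as in Ref. [3]},\\ T/\omega&\text{unit net current},\\ 1/\omega&\text{unit incident flux.}\end{cases}\tag{4}$$

Angular brackets denote the ensemble average. The same average of Eq. (1) gives $P(j)$. We thus need the joint law of $b,t,\zeta$.

Since Eq. (2) is linear, the density of $\psi$ is

$$P(\psi)=\big\langle|\det L|^2\,\delta(L\psi-\sqrt{2\gamma_1}\,e_1)\big\rangle .\tag{5}$$

The delta function imposes $H\psi=\chi+i\eta\psi$. Here $\chi_c=i\gamma_c\psi_c-\sqrt{2\gamma_c}\,a_c$ for $c\le M$, and the other components of $\chi$ vanish. For each channel we define

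$$\begin{aligned}
I_c&=|\psi_c|^2+|\chi_c|^2=g_c(|a_c|^2+|b_c|^2)-2h_c\,\mathrm{Re}\,a_c^*b_c,\\
m_c&=\psi_c^2+\chi_c^2=2g_ca_cb_c-h_c(a_c^2+b_c^2),\\
f_c&=2\,\mathrm{Im}\,\psi_c^*\chi_c=|b_c|^2-|a_c|^2 .
\end{aligned}\tag{6}$$

These satisfy $I_c^2=|m_c|^2+f_c^2$. The joint law is a product of three factors: the average of the delta function, the volume of the uncoupled components of $\psi$, and the conditional average of $|\det L|^2$.

For the first factor, let $\Psi=(\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)$ and $G=\Psi^T\Psi$, so that $\det G=N^2\omega^2$. Let $E=\Psi G^{-1/2}$, and let the $N-2$ columns of $O$ complete those of $E$ to a real orthonormal basis. The blocks $E^THE$, $O^THE$ and $O^THO$ are independent and Gaussian, and the constraint fixes the first two.

The symmetry of $E^THE$ gives a factor $\sqrt{\det G}\,\delta(\mathrm{Im}\,\psi^\dagger H\psi)$, which expresses flux conservation. The change from $HE$ to $H\Psi$ gives $(\det G)^{-N/2}$. The entries of $E^THE$ are of order $1/N$ and drop out of the Gaussian exponent. Therefore

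$$\langle\delta(H\psi-\chi-i\eta\psi)\rangle\simeq\Big(\frac N{2\pi}\Big)^{N-\frac12}\frac{\delta(\sum_cf_c+\kappa t)}{(N\omega)^{N-1}}\exp\Big[-\sum_c\frac{t|\chi_c|^2-\mathrm{Re}\,\zeta^*\chi_c^2}{2\omega^2}\Big].\tag{7}$$

For the second factor, let $G_0$ be the Gram matrix of the last $n=N-M$ rows of $\Psi$. Their volume element is the Wishart measure $(2\pi)^{n-1}(\det G_0)^{(n-3)/2}dG_0/[2(n-2)!]$. We have $dG_0=2N^3dt\,d^2\zeta$, and $G-G_0$ is of order one. Expanding $\ln\det G_0$ to first order gives

$$\frac{(2\pi)^{n-1}N^n\omega^{n-3}}{(n-2)!}\exp\Big[-\sum_c\frac{t|\psi_c|^2-\mathrm{Re}\,\zeta^*\psi_c^2}{2\omega^2}\Big]dt\,d^2\zeta .\tag{8}$$

For the third factor, let $B$ be diagonal, with $B_c=\chi_c/\psi_c$ for $c\le M$ and zeros elsewhere. The symmetric matrix $L_0=-H+B+i\eta$ annihilates $\psi$, and $L=L_0+(\sqrt{2\gamma_1}/\psi_1)\,e_1e_1^T$. Put $w=L_0\psi^*=2i(\mathrm{Im}B+\eta)\psi^*$. In the basis $(\psi,\psi^*,O)$, whose squared determinant is $-4N^2\omega^2$, the bilinear form $L_0$ has vanishing first row and column. Hence

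$$\det L=-\frac{\sqrt{2\gamma_1}\,\psi_1}{4N^2\omega^2}\,(\psi^\dagger w-\partial_\xi)\det\!\big[O^T(L_0+\xi ww^T)O\big]\Big|_{\xi=0}.\tag{9}$$

The remaining randomness is in the GOE matrix $H'=O^THO$. For complex symmetric $C$ and $C'$ there is a duality of the type used by Brézin and Hikami [14]:

$$\langle\det(C-H')\det(C'-H')\rangle=\big\langle\det[(C+ix_1)(C'+ix_2)+|z_1|^2+|z_2|^2]\big\rangle .\tag{10}$$

Here $x_{1,2}$ are real and $z_{1,2}$ complex independent Gaussian variables, each of mean square $1/N$. To obtain it, write the determinants as integrals over Grassmann vectors $\theta_{1,2},\bar\theta_{1,2}$. The average over $H'$ produces the exponent

$$-\frac1{2N}\big[(\bar\theta_1\theta_1)^2+(\bar\theta_2\theta_2)^2+2(\bar\theta_1\theta_2)(\bar\theta_2\theta_1)+2(\bar\theta_1\bar\theta_2)(\theta_1\theta_2)\big].$$

Its four terms are decoupled by $x_1,x_2,z_1,z_2$. Since $C'$ is symmetric, an $SU(2)$ rotation of $(\theta_2,\bar\theta_2)$ turns $(z_1,z_2)$ into $(\sqrt{|z_1|^2+|z_2|^2},0)$. The Grassmann integral then gives Eq. (10).

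Now replace $C,C'$ by $C+i\eta$ and $C'-i\eta$, with $C,C'$ supported on a real subspace of fixed dimension. Set $x_1+\eta=x+\lambda$, $x_2-\eta=x-\lambda$ and $r^2=\lambda^2+|z_1|^2+|z_2|^2$. The weight becomes $(N/\pi)^3e^{-N(x^2+r^2)+\kappa\lambda/2}dx\,d^5r$, and each direction outside the subspace contributes a factor $r^2-x^2$.

Laplace's method selects the four-sphere $r=1$, $x=0$. The two isolated maxima $r=0$, $x=\pm1$ contribute less by a factor $N^{-2}$. With $\sigma=1-\lambda^2$, the average is asymptotically

$$N^2e^{-N}\int_{-1}^1d\lambda\,\sigma\,e^{\kappa\lambda/2}\det[(C+i\lambda)(C'-i\lambda)+\sigma].\tag{11}$$

The vectors $O^Te_c$ are orthonormal up to terms of order $1/N$, and $O^T\psi^*=0$. We may therefore take $C=B+\xi ww^T$ and $C'=C^*$, restricted to the channel components. Let $D_c=I_c+\lambda f_c$ and $d_c=|B_c+i\lambda|^2+\sigma=D_c/|\psi_c|^2$. The determinant in Eq. (11) is linear in each of $\xi$ and $\xi^*$, and equals

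$$\prod_cd_c\,\Big[|1+\xi\alpha|^2+\sigma|\xi|^2\Big(\sum_c\frac{|w_c|^2}{d_c}\Big)^2\Big],\qquad \alpha=\sum_c\frac{w_c^2(B_c^*-i\lambda)}{d_c}.$$

Substitution gives $|w_c|^2/d_c=f_c^2/D_c$ and $\psi^\dagger w-\alpha=i(\kappa\zeta+\sum_cf_cm_c/D_c)^*$. The third factor is thus $e^{-N}\mathcal D\prod_c(2\gamma_c)/(16N^2\omega^4)$, where

$$\mathcal D=\int_{-1}^1d\lambda\,\sigma\,e^{\kappa\lambda/2}D_1\prod_{c=2}^M(g_c+\lambda)\Big[\Big|\kappa\zeta+\sum_{c=1}^M\frac{f_cm_c}{D_c}\Big|^2+\sigma\Big(\sum_{c=1}^M\frac{f_c^2}{D_c}\Big)^2\Big].\tag{12}$$

We multiply the three factors and use $d^2\psi_c=d^2b_c/2\gamma_c$ and $(n-2)!\simeq\sqrt{2\pi N}\,N^{n-2}e^{-N}$. The dependence on $N$ cancels, and we arrive at the joint law

$$\boxed{P(b,t,\zeta)=\frac{\delta(|b|^2+\kappa t-1)\,\mathcal D}{16(2\pi)^{M+1}\omega^{M+6}}\exp\Big[-\sum_{c=1}^M\frac{tI_c-\mathrm{Re}\,\zeta^*m_c}{2\omega^2}\Big]}\tag{13}$$

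for $t>|\zeta|$. The asymptotic estimates used are uniform on compact sets with $\omega>0$ and $\psi_1\ne0$. We show below that Eq. (13) has total mass one, so no probability is lost in the limit.

Next we integrate out the source channel. Let $\varphi=\arg\zeta$, so that $dt\,d^2\zeta=\omega^2d\omega\,d\mu\,d\varphi$. For the rest of this section we multiply all amplitudes by $e^{-i\varphi/2}/\sqrt\omega$. This replaces $(t,\zeta,\omega)$ by $(\mu,\nu,1)$ and the delta function by $\delta(\sum_cf_c+\kappa\mu)$. The leftover measure is $\omega^{-2}d\omega\,d\varphi=2\,d^2a_1$, where $a_1$ may range over the whole plane because the integrand is even.

The map $(\psi_1,\chi_1)\mapsto(m_1,f_1)$ is the Hopf map. It sends $d^2a_1d^2b_1=d^2\psi_1d^2\chi_1$ to $\pi\,df_1d^2m_1/(4I_1)$. Until the end of this section, sums and products run over $c\ge2$. We define $u_c=1/(g_c+\mu)$, $v_c=1/(g_c+\lambda)$ and

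$$F=\kappa\mu+\sum|b_c|^2,\quad Y=\sum v_c|b_c|^2,\quad Z=\kappa\nu-\sum h_cv_cb_c^2,\quad W=|Z|^2+\sigma Y^2 .$$

The delta function sets $f_1=-F$, so $F$ is the quantity $T/\omega$ of Eq. (4). Because $|m_1|^2=I_1^2-F^2$, the product of $D_1$ and the bracket in Eq. (12) is linear in $I_1$ and $m_1$:

$$F^2(I_1+\lambda F)-2F\,\mathrm{Re}\,m_1^*Z+2\sigma F^2Y+(I_1-\lambda F)W .$$

A Lorentz boost of $(I_1,m_1)$ gives

$$\int\frac{d^2m_1}{I_1}\,e^{-(\mu I_1-\nu\,\mathrm{Re}\,m_1)/2}\,\{1,I_1,m_1\}=4\pi e^{-F/2}\{1,(F+2)\mu,(F+2)\nu\}.$$

With $\ell=\mu-\lambda$ we therefore obtain

$$P(\mu,b_2,\dots,b_M)=\frac1{32}\int_{-1}^1d\lambda\,\sigma e^{-\kappa\ell/2}\,\Pi\,\prod\frac{g_c+\lambda}{2\pi}\,e^{-[(g_c\mu+1)|b_c|^2+h_c\nu\,\mathrm{Re}\,b_c^2]/2},\tag{14}$$

$$\Pi=(\mu+\lambda)F^3+2\mu F^2-2\nu F(F+2)\,\mathrm{Re}Z+2\sigma F^2Y+(\ell F+2\mu)W .\tag{15}$$

The transparency of the source channel has dropped out. This is as it should be, since it affects only the overall complex factor of $\psi$.

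The Gaussian integral over $b_c$ equals $2\pi u_c$, because $(g_c\mu+1)^2-h_c^2\nu^2=(g_c+\mu)^2$. Writing $\langle\cdot\rangle_0$ for the normalized Gaussian average, we have

$$P(\mu)=\frac1{32}\int_{-1}^1d\lambda\,\sigma\mathcal F\langle\Pi\rangle_0,\qquad \mathcal F=e^{-\kappa\ell/2}\prod\frac{g_c+\lambda}{g_c+\mu}.\tag{16}$$

This integrand turns out to be a total divergence. To show it, put $\beta=1-\lambda\mu$, $n_c=\mu u_c-\nu^2u_c^2$ and

$$U=\frac\kappa2+\sum u_c,\qquad V=\frac\kappa2+\sum v_c,\qquad J=\frac{\kappa\mu}2+\sum n_c .\tag{17}$$

Then $\partial_\mu\mathcal F=-U\mathcal F$ and $\partial_\lambda\mathcal F=V\mathcal F$. Completing the squares in Eq. (15) with $\tilde Z=\ell Z-\nu F$ and $\tilde Y=\ell Y+F$ gives

$$\ell\,\Pi=FQ+\frac2\ell(\mu Q+2FK),\qquad Q=|\tilde Z|^2+\sigma\tilde Y^2,\qquad K=\nu\lambda\,\mathrm{Re}\tilde Z-\mu\sigma\tilde Y+\ell F.\tag{18}$$

Scale $\mathrm{Re}\,b_c$ and $\mathrm{Im}\,b_c$ to standard normal variables $\xi_1,\xi_2$. Each channel then contributes a form $A_0(\xi_1^2+\xi_2^2)+A_1(\xi_1^2-\xi_2^2)+2A_2\xi_1\xi_2$ to the quantities below. We omit the channel index.

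| | constant term | $A_0$ | $A_1$ | $A_2$ |
|---|---|---|---|---|
| $F$ | $\kappa\mu$ | $u^2(g\mu+1)$ | $-u^2h\nu$ | $0$ |
| $\tilde Y$ | $\kappa\mu$ | $uv(g\mu+1)$ | $-uvh\nu$ | $0$ |
| $\mathrm{Re}\tilde Z$ | $-\kappa\nu\lambda$ | $-uv\nu(g\lambda+1)$ | $-uvh\beta$ | $0$ |
| $\mathrm{Im}\tilde Z$ | $0$ | $0$ | $0$ | $-uvh\ell$ |

The first three joint cumulants of quadratic forms with matrices $A,A',A''$ are $\mathrm{tr}A$, $2\,\mathrm{tr}AA'$ and $8\,\mathrm{tr}AA'A''$. Put $q=\nu^2u^2+\sigma v^2+2h^2(v-u)^2$ and $r=h^2u^2(v-u)$. Using $\beta^2+\sigma\nu^2=\ell^2$, we find

$$\begin{aligned}
\langle F\rangle_0&=2J,\qquad\langle K\rangle_0=2(\ell J-\sigma V-\nu^2U),\\
\langle Q\rangle_0&=4\Big(\nu^2U^2+\sigma V^2+\sum q\Big),\\
\mathrm{cov}(F,Q)&=16\sum\big[\sigma Vnv+\nu^2U(r+nu)+nq+2\nu^2ur\big],\\
\mathrm{cov}(F,K)&=4\sum\big[\ell(2n^2-u^2)-n(\sigma v+\nu^2u)-\nu^2r\big].
\end{aligned}\tag{19}$$

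The identities $uv=(v-u)/\ell$ and $h^2u^2=1-2\mu u+\nu^2u^2$ reduce these sums to derivatives of $U,V,J$. With a prime denoting $\partial_\mu$, Eq. (18) becomes

$$\begin{aligned}
\frac\ell8\langle\Pi\rangle_0={}&\nu^2[J''-2UJ'+(U^2-U')J]+\Big(2\mu-\frac{4\nu^2}\ell\Big)(J'-UJ)\\
&+\Big[\sigma(V^2+\partial_\lambda V)-4\lambda V-2-\frac{6\mu}\ell+\frac{8\nu^2}{\ell^2}\Big]J\\
&+\Big(\frac{3\mu}\ell-\frac{2\nu^2}{\ell^2}\Big)\big[\nu^2(U^2-U')+\sigma(V^2+\partial_\lambda V)\big]\\
&+\Big(\frac{12\nu^4}{\ell^3}-\frac{28\mu\nu^2}{\ell^2}+\frac{12\mu^2+4\nu^2}\ell\Big)V-\Big(\frac{12\nu^4}{\ell^3}-\frac{20\mu\nu^2}{\ell^2}+\frac{6\mu^2}\ell\Big)U .
\end{aligned}\tag{20}$$

Comparing the coefficients of $U,V,J$ and their derivatives, with $\beta=\mu\ell-\nu^2$ and $\sigma=2\mu\ell-\ell^2-\nu^2$, shows that this is the same as

$$\begin{aligned}
\tfrac18\sigma\mathcal F\langle\Pi\rangle_0&=\partial_\lambda(\sigma^2\mathcal F\,\Theta_2)-\partial_\mu(\sigma\nu^2\mathcal F\,\Theta_1),\\
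\Theta_1&=\frac{UJ-J'}\ell+\frac{3J+\mu U+3}{\ell^2}+\frac{2\beta U}{\ell^3}+\frac{6\beta}{\ell^4},\\
\Theta_2&=\frac{VJ}\ell+\frac{\mu V-J}{\ell^2}+\frac{2\beta V}{\ell^3}+\frac{6\beta}{\ell^4}.
\end{aligned}\tag{21}$$

The $\lambda$ derivative integrates to zero, and $\nu^2\mathcal F\Theta_1\to0$ as $\mu\to\infty$. The cumulative distribution $\mathcal P(\mu)=\int_\mu^\infty P(\mu')\,d\mu'$ is therefore

$$\boxed{\mathcal P(\mu)=\frac{\mu^2-1}4\int_{-1}^1d\lambda\,(1-\lambda^2)\,e^{-\kappa(\mu-\lambda)/2}\,\Theta_1\prod_{c=2}^M\frac{g_c+\lambda}{g_c+\mu}}\tag{22}$$

Together with Eqs. (1) and (4), this determines the current distribution in the normalization of Ref. [3] from the leads and the absorption alone.

We can now verify the total mass. As $\mu\to1$ we have $\beta=O(\ell)$ and $\mathcal F=1+O(\ell)$, so only the last term of $\Theta_1$ survives the prefactor $\nu^2$. Since

$$\int_{-1}^1\frac{\sigma\beta}{\ell^4}\,d\lambda=\frac{2\mu^2-4/3}{\nu^2}-\mu\ln\frac{\mu+1}{\mu-1},$$

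we get $\mathcal P(1)=1$ for all $M$, $g_c$ and $\kappa$. No constant was adjusted in the derivation, so this is also a check on Eq. (13).

Finally, consider unit net current. By Eq. (4) we need $\langle e^{-sF}\rangle$. In Eq. (14) this factor replaces $g_c\mu+1$ by $\tilde g_c=g_c\mu+z$, where $z=1+2s$. With $\Delta_c=\tilde g_c^2-h_c^2\nu^2$, the Gaussian normalization and the means of $Y,Z,W$ become

$$\mathcal F_z=e^{\kappa(\lambda-\mu z)/2}\prod\frac{g_c+\lambda}{\sqrt{\Delta_c}},\qquad Y_z=2\sum\frac{v_c\tilde g_c}{\Delta_c},\qquad Z_z=\kappa\nu+2\nu\sum\frac{v_ch_c^2}{\Delta_c},$$

$$W_z=Z_z^2+\sigma Y_z^2+4\sum\frac{v_c^2}{\Delta_c^2}\big[2h_c^2\tilde g_c^2+\sigma(\tilde g_c^2+h_c^2\nu^2)\big].$$

Each power of $F$ in Eq. (15) acts as $-2\partial_z$. This gives the final expression

$$\boxed{\begin{aligned}\mathrm{Prob}(|j_x|>y)=\frac14\int_1^\infty\!d\mu\int_{-1}^1\!d\lambda\,\sigma\Big\{&[\mu-(\mu+\lambda)\partial_z]\,\partial_z^2\mathcal F_z-\nu(\partial_z^2-\partial_z)(Z_z\mathcal F_z)\\&+\sigma\,\partial_z^2(Y_z\mathcal F_z)+\tfrac14(\mu-\ell\,\partial_z)(W_z\mathcal F_z)\Big\}\end{aligned}}\tag{23}$$

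evaluated at $z=1+4\sqrt2\,y/k$.

## III. Explicit results

We evaluate the general formulas in four cases.

**(A) One antenna in an absorbing billiard.** For $M=1$, Eq. (15) gives $\Pi=\kappa^2\mu[2+\kappa(\mu+\lambda)]$. With $x=\kappa/2$, integration of Eq. (16) yields

$$\mathcal P(\mu)=e^{-x\mu}\Big[\mu^2\cosh x+\mu\sinh x-(\mu^2-1)\frac{\sinh x}x\Big].\tag{24}$$

This holds for any antenna coupling and any degree of resonance overlap. At unit norm, with $c_x=\cosh x-x^{-1}\sinh x$, Eq. (4) gives

$$\mathrm{Prob}(|j_x|>y)=e^{-s}\Big[\frac x{s+x}-se^{-x}\Big(\frac{2c_x+\sinh x}{(s+x)^2}+\frac{2c_x}{(s+x)^3}\Big)\Big].\tag{25}$$

**(B) Two single-mode leads with barriers.** For $M=2$ and $\kappa=0$ we drop the index $c=2$. The product

$$(g+\lambda)\Pi=2F(F+2)\big[(g\mu+1)F+h\nu\,\mathrm{Re}\,b^2\big]-4F^2$$

does not depend on $\lambda$. Taking its Gaussian average in Eq. (16) and integrating over $\mu$, we find

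$$\mathcal P(\mu)=\frac{4g}{3(g+\mu)}+\frac{4g^2}{3(g+\mu)^2}-\frac{8g(g^2-1)}{3(g+\mu)^3}+\frac{(g^2-1)^2}{(g+\mu)^4}.\tag{26}$$

Thus $\mu^2P(\mu)\to4g/3$ at large $\mu$. Averaging Eq. (1) at unit norm and using $\int_0^\infty K_0=\pi/2$ gives

$$P(j\to0)=\frac{4\sqrt2\,\pi g}{3k}.$$

For every single state $P(j)$ vanishes at the origin. In the ensemble, nearly real states are frequent enough to fill in this zero.

**(C) Any number of ideal leads.** For $g_c=1$ and $\kappa=0$ we have $(1+\lambda)\Pi=2(\mu+1)F^3+4\mu F^2$. Under the Gaussian average, $F$ is gamma distributed with shape $M-1$ and scale $2/(1+\mu)$. Hence

$$P(\mu)=2^M\,\frac{M-1}{M+1}\,\frac{M+1+\mu}{(1+\mu)^{M+1}}.\tag{27}$$

The density in the complex $\rho$ plane is $\mu^3P(\mu)/2\pi$. For $M=2$ it equals $(6+2\mu)/[3\pi(1+\mu^{-1})^3]$, and for $M\gg1$ it approaches $(M/4\pi)e^{-M|\rho|^2/4}$. These are Eqs. (7) and (8) of Ref. [4], which were derived by a different method. Equation (27) also covers the intermediate values of $M$ treated numerically there.

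**(D) Lossless billiards at unit incident flux.** We return to the unscaled amplitudes of Eq. (13), with arbitrary $\mathcal T_c$ and with sums over all channels. For $\kappa=0$ the factor $\mathcal D$ depends only on $b$. Define

$$\rho_0=\frac{\sum_cm_c}{\sum_cI_c},\qquad\Lambda=\frac12\sqrt{1-|\rho_0|^2}\,\sum_cI_c,\qquad X=\frac{1-\mathrm{Re}\,\rho^*\rho_0}{\sqrt{(1-|\rho|^2)(1-|\rho_0|^2)}}\ge1 .$$

After a Lorentz boost of $(t,\zeta)$, the measure at given $b$ is proportional to $\omega^{-M-4}e^{-\Lambda X/\omega}\,d\omega\,dX\,d\varphi$. It follows that $\Lambda/\omega$ is gamma distributed with shape $M+2$, independently of $b$. Equation (4) then gives

$$\mathrm{Prob}(|j_x|>y)=\big\langle(1+s/\Lambda)^{-M-2}\big\rangle\simeq\langle\Lambda^{M+2}\rangle\,s^{-M-2}\qquad(s\to\infty).\tag{28}$$

The coefficient is finite because $\Lambda$ is bounded on the sphere $|b|=1$. The exponential tail of Eq. (1) is thus replaced by a power law whose exponent depends only on the number of channels.

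Integrating over $\omega$ instead shows that $X$ has density $(M+2)X^{-M-3}$. Equivalently,

$$P(\rho\,|\,b)=\frac{M+2}{2\pi}\,\frac{(1-|\rho_0|^2)^{(M+3)/2}(1-|\rho|^2)^{M/2}}{(1-\mathrm{Re}\,\rho^*\rho_0)^{M+3}}.\tag{29}$$

For ideal leads $\rho_0=S_{11}$ and $\Lambda=\sqrt T$. Undoing the boost and averaging over $X$ and $\varphi$ gives

$$\Big\langle\frac{\epsilon^{-1}+\epsilon}2\,\Big|\,T\Big\rangle=\frac{M+2}{(M+1)\sqrt T}.\tag{30}$$

For two single-mode leads, $T$ is the transmission probability. The numerical examples of Ref. [3] showed no simple link between transmission and $\epsilon$. Equations (29) and (30) show that the link is statistical. For $M=2$ and $T=1$ they give $\mathcal P(\mu)=\mu^{-4}$. A value as low as the $\epsilon=0.32$ reported there at full transmission then has probability of about $0.11$.

For ideal leads Eq. (12) also reduces to $\mathcal D=2^{M+3}T^2/[M(M+1)]$. Integrating Eq. (13) gives $P(T)=\frac12(M-1)T^{(M-3)/2}$, the known law for the circular orthogonal ensemble. Equation (28) becomes

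$$\mathrm{Prob}(|j_x|>y)=(M-1)\int_0^1\frac{x^{2M}\,dx}{(x+s)^{M+2}}.\tag{31}$$

The moments of the current modulus, for $0\le n<M+2$, are

$$\langle j^n\rangle=\Big(\frac k{\sqrt2}\Big)^n\,\Gamma\Big(1+\frac n2\Big)^2\,\frac{M-1}{M-1+n}\,\frac{\Gamma(M+2-n)}{\Gamma(M+2)}.\tag{32}$$

## IV. Concluding remarks

We have obtained the current statistics of an open chaotic billiard with TRS in terms of the channel transparencies and the absorption, which can both be measured from outside. The Gaussian-field law (1) describes each single state, but the ensemble distribution has a different shape at small and at large currents. At unit norm, Eq. (1) with $\epsilon=1$ is recovered for strong total loss. Indeed $\mathcal F\le e^{-\ell U}$, so Eq. (22) vanishes for every $\mu>1$ as $\kappa+\sum_c\mathcal T_c\to\infty$.

Any local quantity whose distribution is known at fixed $\epsilon$ can be averaged with Eq. (22). This includes the intensity, for which numerical phase rigidity distributions have been used [8].

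The results are exact in the large-$N$ limit of the random matrix model with incidence in one channel. That this model describes a particular chaotic billiard is the usual universality conjecture, and direct paths between the leads are not included. At fixed incident flux with barriers or absorption, the current distribution is left as an integral over the explicit density (13). All checks reported here are analytic. Equations (24)–(26) could be tested with microwave field maps of the kind recorded in Refs. [5,15].
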